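\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Thin subalgebras and local nilpotence]
      {Thin subalgebras and\linebreak locally nilpotent derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let \(M\) be a graded Lie algebra of maximal class over a quadratic
  extension of a field \(\F\). Avitabile, Caranti, Gavioli, Monti,
  Newman and O'Brien proved that the \(\F\)-subalgebra generated by a
  basis of \(M_1\) is thin exactly when it meets every \(2\)-step
  centraliser of \(M\) trivially. We give a short proof from the
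  definitions, based on the observation that the elements of a
  \(2\)-step centraliser act locally nilpotently. We also replace their
  reconstruction of \(M\) from a thin subalgebra by a single quotient of
  a scalar extension.
\end{abstract}

\maketitle

\section{Introduction}

Consider an infinite-dimensional graded Lie algebra
\[
 L=\bigoplus_{i=1}^{\infty}L_{i}
\]
over a field \(\F\), generated by a component \(L_1\) of dimension
\(2\). It has \emph{maximal class} if all its other components have
dimension \(1\). It is \emph{thin} if it is not of maximal class and has
the \emph{covering property}, that is, \([u,L_1]=L_{i+1}\) whenever
\(0\ne u\in L_i\). These two classes of algebras are studied in
\cite{CMN,CN} and \cite{CMNS} respectively.

Gavioli, Monti and Young \cite{GMY} classified the metabelian thin
algebras over \(\F\) in terms of quadratic extensions \(\E\) of \(\F\).
Avitabile, Caranti, Gavioli, Monti, Newman and O'Brien \cite{ACG} then
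found non-metabelian thin algebras inside algebras \(M\) of maximal
class over \(\E\). Their main theorem \cite[Theorem~4]{ACG} says that
the \(\F\)-subalgebra \(L\) generated by an \(\E\)-basis of \(M_1\) is
thin if and only if \(L_1\) meets each \(2\)-step centraliser \(C_i\) of
\(M\) trivially, and that all components of \(L\) but the second then
have dimension \(2\).

Sufficiency of the condition is a dimension count. For necessity, the
proof in \cite{ACG} first shows that the integers
\(d_i=\dim_\F(L_1\cap C_i)\) form a monotone sequence. This sequence is
constant because \(C_2\) occurs infinitely often among the \(C_i\), a
fact taken from the structure theory of algebras of maximal class
\cite[Lemma~3.3]{CMN}. The constant value \(1\) is then excluded by
characterising the subalgebras of maximal class. For more general
extensions, Avitabile, Gavioli and Monti \cite[Section~3]{AGM} again
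combine monotonicity with a quoted recurrence result. One can also
deduce necessity from Mattarei's result that a thin algebra with
\(\dim L_3=1\) has no two consecutive components of dimension \(2\)
\cite[Corollary~5]{MatS}; this is proved by carrying the commutator
calculation of \cite[Lemma~3.3]{CMN} over to thin algebras.

In Theorem~\ref{theo:main} we keep the dimension count and prove
necessity directly. If \(z\) lies in a \(2\)-step centraliser, then a
power of \(\ad z\) kills the generators of \(M\), so \(\ad z\) is
locally nilpotent. If \(L\) is thin and \(0\ne z\in L_1\), then
\(\ad z\) is injective in all large degrees. No element can do both.
This deals with all the centralisers at once. It needs no special
generators, no commutator relations in \(M\), and no earlier result on
thin algebras or algebras of maximal class.

That local nilpotence of a derivation can be tested on generators is a
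standard consequence of the Leibniz rule (see \cite[Lemma~3.4]{Kac}); we
include the proof. The closest use of this idea for thin algebras that
we know is \cite[Theorem~2]{MatS}, where in characteristic two the
derivation \((\ad y)^2\), for \(y\in L_1\) centralising \(L_2\), is
shown to vanish by evaluating it on generators.

Section~\ref{sec:back} is not needed for Theorem~\ref{theo:main}. It
concerns the reverse construction of \cite[Section~4]{ACG}, which
recovers \(M\) from \(L\). The original uses faithful representations of
just infinite-dimensional algebras, chosen differently in the insoluble,
soluble non-metabelian and metabelian cases. In
Proposition~\ref{prop:back} we obtain \(M\) in every case as a quotient
of \(\E\otimes_\F L\).

\section{Preliminaries}\label{sec:prel}

Fields have arbitrary characteristic. For a graded Lie algebra \(A\) we
write \(A^k=\bigoplus_{j\ge k}A_j\), and \(\ad z\) denotes the
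derivation \(v\mapsto[v,z]\). A derivation is \emph{locally nilpotent}
if each element is killed by some power of it.

Let \(M\) be a Lie algebra of maximal class over a field \(\E\). Its
\emph{\(2\)-step centralisers} are the subspaces
\[
 C_i=\{z\in M_1\mid [M_i,z]=0\},\qquad i\ge2.
\]

\begin{lemma}\label{lem:nil}
  If \(z\in C_i\) for some \(i\ge2\), then \(\ad z\) is locally
  nilpotent on \(M\).
\end{lemma}

\begin{proof}
  Put \(D=\ad z\). By the Leibniz rule
  \[
   D^n[a,b]=\sum_{r=0}^{n}\binom{n}{r}[D^ra,D^{n-r}b],
  \]
  the elements killed by some power of \(D\) form a subalgebra. It
  contains \(M_1\), since \(D^iM_1\subseteq DM_i=0\), and so it is all
  of \(M\).
\end{proof}

\section{From maximal class to thin}\label{sec:thin}

Let \(\E\) be a quadratic extension of \(\F\), and let \(M\) have
maximal class over \(\E\). Fix \(\E\)-linearly independent elements
\(X,Y\in M_1\), and denote by \(L\) the \(\F\)-subalgebra that they
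generate. Its components are \(L_1=\F X+\F Y\) and
\(L_{j+1}=[L_j,L_1]\subseteq M_{j+1}\).

\begin{theorem}[{\cite[Theorem~4]{ACG}}]\label{theo:main}
  The algebra \(L\) is thin if and only if \(L_1\cap C_i=0\) for all
  \(i\ge2\). When this holds, \(L_i=M_i\) for all \(i\ge3\), so that
  \(\dim_\F L_i=2\) for all \(i\ne2\).
\end{theorem}

\begin{proof}
  Let \(j\ge2\) and \(0\ne u\in M_j\). As \(M_j=\E u\), the
  \(\F\)-linear map \(z\mapsto[u,z]\) from \(L_1\) to \(M_{j+1}\) has
  kernel \(L_1\cap C_j\). Both spaces have \(\F\)-dimension \(2\), so
  \begin{equation}\label{eq:count}
   [u,L_1]=M_{j+1}\quad\Longleftrightarrow\quad L_1\cap C_j=0.
  \end{equation}

  Assume that all these intersections are zero. The space
  \(L_2=\F[X,Y]\) is nonzero, as it spans \(M_2\) over \(\E\), and it
  equals \([u,L_1]\) whenever \(0\ne u\in L_1\). For \(j=2,3,\dots\) in
  turn, \eqref{eq:count} gives \([u,L_1]=L_{j+1}=M_{j+1}\) whenever
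  \(0\ne u\in L_j\). Hence \(L\) is thin, with the stated components.

  Now assume that \(L\) is thin. It is not of maximal class, so some
  \(L_k\) with \(k\ge2\) has dimension \(2\), which means that
  \(L_k=M_k\). Since \(L_1\) spans \(M_1\) over \(\E\), we have
  \([M_j,L_1]=M_{j+1}\) for all \(j\), and therefore \(L_j=M_j\) for all
  \(j\ge k\). The covering property and \eqref{eq:count} give
  \(L_1\cap C_j=0\) for \(j\ge k\). So if \(0\ne z\in L_1\), then
  \(\ad z\) maps \(M^k\) injectively into itself and is not locally
  nilpotent. By Lemma~\ref{lem:nil}, \(z\) lies in no \(C_i\).
\end{proof}

\begin{example}[{cf.\ \cite[Example~5]{ACG}}]
  Over every field \(\E\) of positive characteristic there are insoluble
  algebras \(M\) of maximal class with just two distinct \(2\)-step
  centralisers, say \(\E x\) and \(\E y\) (see \cite{Sha} and
  \cite[Section~4]{CN}). Choose \(\lambda\in\E\setminus\F\), and take
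  \(X=x+y\) and \(Y=\lambda x+(\lambda+1)y\). In a nonzero \(\F\)-linear
  combination of \(X\) and \(Y\), neither \(x\) nor \(y\) has
  coefficient zero. Thus \(L\) is thin. It is insoluble, and in
  particular not metabelian, because it spans \(M\) over \(\E\).
\end{example}

\begin{rem}\label{rem:recurrence}
  Lemma~\ref{lem:nil} also shows that every \(2\)-step centraliser
  occurs infinitely often, a fact which \cite{ACG,AGM} draw from the
  specialisation technique of \cite[Proposition~4.1]{CN}. The bound on
  the gaps used in those papers is just as quick. Suppose that
  \(C_j=C_m=\E z\), and let \(D=\ad z\) and \(0\ne u\in M_j\). Since
  \(Du=0\),
  \[
   D^mM_{j+1}=D^m[u,M_1]=[u,D^mM_1]=0.
  \]
  Hence \(D\) vanishes on one of the lines \(M_{j+1},\dots,M_{j+m}\),
  that is, \(C_h=\E z\) for some \(h\) with \(j<h\le j+m\). For \(m=2\)
  this is the calculation of \cite[Lemma~3.3]{CMN}; a related one for
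  the second centraliser appears in \cite[Section~3]{MatC}.
\end{rem}

\begin{rem}[{cf.\ \cite[Remark~7]{ACG}}]\label{rem:end}
  If \(L\) is thin, then the degree-preserving endomorphisms of the
  \(L\)-module \(L^3=M^3\) are precisely the multiplications by elements
  of \(\E\). Indeed, let \(f\) be such an endomorphism and let
  \(0\ne u\in L_3\). After subtracting a scalar in \(\E\), we may assume
  that \(f(u)=0\). Then \(f\) kills \([u,L_1]=L_4\), and so all of
  \(L^4\). Now \([f(L_3),L_1]=f(L_4)=0\), and the covering property
  forces \(f(L_3)=0\).
\end{rem}

\section{From thin back to maximal class}\label{sec:back}

Let \(T\) be a graded Lie algebra over \(\F\), generated by \(T_1\),
with \(\dim_\F T_i=2\) for all \(i\ne2\); necessarily
\(\dim_\F T_2=1\). Suppose that the \(\F\)-algebra of degree-preserving
endomorphisms of the \(T\)-module \(T^3\) contains a quadratic field
extension \(\E\) of \(\F\). In other words, each \(T_i\) with \(i\ge3\)
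is a line over \(\E\), and
\begin{equation}\label{eq:scalar}
 [\lambda t,s]=\lambda[t,s]
 \qquad(\lambda\in\E,\ t\in T^3,\ s\in T).
\end{equation}
By Remark~\ref{rem:end}, the thin algebras of Theorem~\ref{theo:main}
are of this kind. The next statement includes the embedding of
\cite[Section~4]{ACG} and \cite[Proposition~14]{ACG}. We do not assume
that \(T\) is just infinite-dimensional.

\begin{prop}\label{prop:back}
  There is a Lie algebra \(N\) of maximal class over \(\E\) in which
  \(T\) is the \(\F\)-subalgebra generated by an \(\E\)-basis of
  \(N_1\), and whose scalar multiplication extends the given one on
  \(T^3\). It is unique up to isomorphism.
\end{prop}

\begin{proof}
  The graded Lie \(\E\)-algebra \(A=\E\otimes_\F T\) is generated by
  \(A_1\). Let \(K\) be the kernel of the degree-preserving
  \(\E\)-linear surjection
  \[
   \pi\colon A^3\to T^3,\qquad \lambda\otimes t\mapsto\lambda t.
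  \]
  By \eqref{eq:scalar} we have \(\pi([a,1\otimes s])=[\pi(a),s]\) for
  \(a\in A^3\) and \(s\in T\), so \(K\) is a graded ideal of \(A\). Put
  \(N=A/K\). Over \(\E\), the components \(N_1=A_1\) and \(N_2=A_2\)
  have dimensions \(2\) and \(1\), and \(N_i\cong T_i\) has dimension
  \(1\) for \(i\ge3\). Thus \(N\) has maximal class.

  The homomorphism \(t\mapsto 1\otimes t+K\) embeds \(T\) in \(N\),
  because \(K\subseteq A^3\) and \(\pi(1\otimes t)=t\) for
  \(t\in T^3\). It takes an \(\F\)-basis of \(T_1\) to an \(\E\)-basis
  of \(N_1\). It is \(\E\)-linear on \(T^3\), since
  \(\lambda\otimes t-1\otimes\lambda t\in K\).

  If \(M\) is another algebra with the stated properties, then
  \(\lambda\otimes t\mapsto\lambda t\) defines a surjective graded
  homomorphism \(A\to M\) which kills \(K\). The induced map \(N\to M\)
  is an isomorphism, as the dimensions agree in each degree.
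\end{proof}

\end{document}
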